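\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\title{No-Go Theorem for Nonlocal Energy-Momentum in Curved Spacetime, and Uniqueness of the ADM Four-Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conserved quantities that can be built from the geometry of a space-like hypersurface and the energy-momentum tensor on it, for data with positive definite Ricci tensor. The quantity is assumed to be continuous, but it need not be local, linear, differentiable or covariant. It has to be conserved in only one theory, gravity coupled to 21 complex Klein-Gordon fields. In a closed universe every such quantity is locally constant, and it vanishes if it has the dimension of energy. For an isolated system it is, on each path component of the space of data, a function of the ADM energy-momentum.
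\end{abstract}
\maketitle

\section{Introduction}

In the nineteenth century Mayer, Joule and Helmholtz brought heat into the energy balance of mechanics. Since then, an apparent loss of energy has usually meant that a term was missing from the sum. Special relativity joined energy to momentum. It gave their conservation the form
\begin{equation}
\partial_\mu T^{\mu\nu}=0\ \Longrightarrow\ P^\nu=\int_\Sigma ds_\mu T^{\mu\nu}\ \text{ does not depend on }\Sigma ,
\end{equation}
where $\Sigma$ is a Cauchy surface. In general relativity the covariant law reads
\begin{equation}
\partial_\mu(\sqrt{-g}\,T^{\mu\nu})=-\sqrt{-g}\,\Gamma^\nu_{\mu\lambda}T^{\mu\lambda},
\end{equation}
and the right-hand side spoils the integration. Einstein, Landau and Lifshitz, M\o ller and others supplied the missing term as a pseudotensor. Arnowitt, Deser and Misner (ADM) expressed the total for an isolated system as a flux at infinity \cite{ADM}. Quasilocal definitions followed (see \cite{SzR} for these developments), and so did nonlocal ones for closed universes \cite{Sz}.

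Wu \cite{Wu} argued that no total energy-momentum exists in curved spacetime, because parallel transport depends on the path and vectors at different points therefore cannot be added. This objection concerns one way of forming a total. It leaves other constructions open, and the ADM vector is one of them.

Rigorous no-go theorems are known for \emph{local} constructions. Anderson and Torre classified the generalized symmetries of the vacuum equations \cite{AT}. Torre deduced that a closed vacuum universe has no nontrivial constant of motion that is the integral of a local density \cite{Torre}. Barnich, Brandt and Henneaux treated local conservation laws in the presence of matter \cite{BBH}, and Curiel excluded a gravitational energy-momentum tensor built from the curvature \cite{Curiel}. Less is known without locality. Dittrich et al.\ argued from chaotic models that regular constants of motion should be scarce \cite{Dittrich}. Panagiotopoulos, Sparling and Christodoulou proved that no Borel observable distinguishes all spacetimes \cite{PSC}, but this does not exclude a single conserved energy.

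Here we remove the assumption of locality. Let $F$ be any continuous function of the metric, the second fundamental form and the energy-momentum tensor on a hypersurface. A general definition of energy should be conserved for all reasonable matter. We ask for conservation in just one scalar field theory. On the open set of data with positive definite Ricci tensor we prove the following.

(i) \emph{In a closed universe $F$ is locally constant.} It takes the same value on all expanding universes of a given topology, and it is zero if it has the dimension of energy (Theorem \ref{closed}).

(ii) \emph{For an isolated system $F$ depends only on the ADM vector and on the path component of the data} (Theorem \ref{isolated}).

Both statements are necessary and sufficient conditions for conservation. To our knowledge neither has been proved before.

The work falls into two parts. Section II shows that any spacetime with positive definite Ricci tensor can be followed as closely as we wish by exact solutions, joined together by changes of the matter that $F$ cannot see. Section III derives the no-go theorems from this.

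\section{Initial Value Approach to Conservation Laws}

\subsection{Setting up the Field Equations}

We use the signature $(-+++)$ and units $8\pi G=c=1$. All fields are smooth. The matter consists of $k\ge21$ complex scalars $\varphi=(\varphi_1,\dots,\varphi_k)$, regarded as a map into $\mathbb R^{2k}$ with its Euclidean product. The action is
\begin{equation}
A=\int d^4x\sqrt{-g}\,\Big[\tfrac12R-\tfrac12g^{\mu\nu}\partial_\mu\varphi\cdot\partial_\nu\varphi-V(\varphi)\Big].
\end{equation}
The potential $V$ is fixed once and for all. It may be any smooth function of $|\varphi_1|^2,\dots,|\varphi_k|^2$ with $V(0)=0$. In particular the fields may be free, with or without mass. The field equations are
\begin{align}
R_{\mu\nu}&=\partial_\mu\varphi\cdot\partial_\nu\varphi+V(\varphi)g_{\mu\nu},\label{E}\\
\Box\varphi&=V'(\varphi).\label{KG}
\end{align}
Eqn.(\ref{E}) is $G_{\mu\nu}=T_{\mu\nu}$ with
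$T_{\mu\nu}=\partial_\mu\varphi\cdot\partial_\nu\varphi-g_{\mu\nu}(\frac12\partial^\lambda\varphi\cdot\partial_\lambda\varphi+V)$. For any $g$ and $\varphi$ we have the identity
\begin{equation}
\nabla^\mu T_{\mu\nu}=(\Box\varphi-V'(\varphi))\cdot\partial_\nu\varphi .\label{div}
\end{equation}

\subsection{Defining Conserved Quantities}

Let $\Sigma$ be a connected 3-manifold without boundary. A \emph{datum} is a triple $u=(h,K,B)$ of symmetric 2-tensors on $\Sigma$, with $h$ Riemannian. A space-like hypersurface with future unit normal $n$ carries such a datum. Here $h$ is the induced metric, $K(X,Y)=g(\nabla_Xn,Y)$, and $B$ is the tangential part of the spacetime Ricci tensor. Put
\begin{equation}
\rho=\tfrac12\big(R_h+(\tr K)^2-|K|^2\big),\qquad J=\operatorname{div}K-d\tr K .
\end{equation}
By the Gauss-Codazzi equations, the value of the Ricci tensor on a vector $an+X$, with $X$ tangential, is
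\begin{equation}
\Rc_u(a,X)=(2\rho-\tr B)\,a^2+2aJ(X)+B(X,X).\label{ric}
\end{equation}
So $u$ contains exactly $h$, $K$ and all components of $T_{\mu\nu}$ along the hypersurface.

Let $\D$ be the set of data for which $\Rc_u$ is positive definite at every point. It contains the data of all perfect fluids whose pressure lies strictly between $-1/3$ and $1$ times their positive density, such as dust and radiation.

A positive definite Ricci tensor is a sum of squares of covectors. The corresponding $T_{\mu\nu}$ is then a sum of tensors of the massless scalar form, so it obeys the dominant energy condition. In particular $\rho>|J|$ on $\D$. Conversely, any $(h,K)$ with $\rho>|J|$ lies in $\D$ once we give it the stress of moving dust,
\begin{equation}
B=\rho\big(v\otimes v+\tfrac12(1-|v|^2)h\big),\qquad v=J/\rho .\label{dust}
\end{equation}
Indeed $\Rc_u/\rho$ then equals $(a+v(X))^2+\frac12(1-|v|^2)(|X|^2-a^2)$, which is positive definite for $|v|<1$.

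Let $\D'\subset\D$ be a set that, along with any datum, contains all data of $\D$ that agree with it outside a compact set. For compact $\Sigma$ we take $\D'=\D$. We consider functions $F:\D'\to\mathbb R^l$.

$F$ is \emph{continuous} if $F(u_j)\to F(u)$ whenever $u_j\to u$ in $C^\infty$ and all $u_j$ equal $u$ outside one compact set.

$F$ is \emph{conserved} if the following holds. Let $(g,\varphi)$ solve (\ref{E}) and (\ref{KG}) on an open subset of $\mathbb R\times\Sigma$. Let $\{t=\tau_s(x)\}$, $0\le s\le1$, be a smooth family of space-like graphs in this set, with data $u_s\in\D'$ and with $\tau_s$ independent of $s$ outside a compact set. Then $F(u_0)=F(u_1)$.

Nothing else is assumed. $F$ may involve parallel transport, Green functions, eigenvalues, infima, or a fixed background structure on $\Sigma$.

\subsection{Realizing a Given Spacetime by Scalar Fields}

We use Nash's theorem \cite{Nash} with Gromov's bound on the dimension \cite{Gromov}. Every smooth Riemannian $n$-manifold, compact or not, has a smooth isometric embedding in $\mathbb R^{(n+2)(n+3)/2}$. For $n=4$ this is $\mathbb R^{21}$.

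\begin{lemma}\label{real}
Let $(\Omega,\bar g)$ be a spacetime with positive definite Ricci tensor. There is an immersion $\bar\varphi:\Omega\to\mathbb R^{2k}$ such that $(\bar g,\bar\varphi)$ satisfies (\ref{E}). The defect $f=\Box\bar\varphi-V'(\bar\varphi)$ satisfies $f\cdot\partial_\mu\bar\varphi=0$.
\end{lemma}

\begin{proof}
Choose a positive function $a$ on $\Omega$ such that
\[
\gamma=\mathrm{Ric}(\bar g)-k\,da\otimes da-V(a,\dots,a)\,\bar g
\]
is positive definite. Since $V(0)=0$, it is enough to sum a locally finite partition of unity with sufficiently small positive coefficients. Let $\theta:\Omega\to\mathbb R^k$ be isometric for the metric $a^{-2}\gamma$, and put $\bar\varphi_j=ae^{i\theta_j}$. Then $d\bar\varphi\cdot d\bar\varphi=k\,da\otimes da+\gamma$ and $V(\bar\varphi)=V(a,\dots,a)$. Hence $\bar\varphi$ is an immersion and (\ref{E}) holds. The last claim follows from (\ref{div}) and the Bianchi identity.
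\end{proof}

The identity (\ref{div}) was used in a related way by Kurylev, Lassas and Uhlmann \cite{KLU}, who balance external sources by forces on several scalar fields. Here no external force is allowed. We shall replace $f$ by the following operation.

Consider a hypersurface on which $d\varphi$ is injective, and write $\dot\varphi=n^\mu\partial_\mu\varphi$. Let $\dot\varphi_\perp\neq0$ be the part of $\dot\varphi$ orthogonal to the tangential derivatives of $\varphi$. Let $\Pi$ be the projection of $\mathbb R^{2k}$ onto the orthogonal complement of the image of $d\varphi$.

\begin{lemma}\label{rot}
Let $y:\Sigma\to\mathbb R^{2k}$ satisfy $|\Pi y|<|\dot\varphi_\perp|$. Replace $\dot\varphi$ by
\begin{equation}
\dot\varphi+\Pi y+\Big(\sqrt{1-|\Pi y|^2/|\dot\varphi_\perp|^2}-1\Big)\dot\varphi_\perp ,\label{kick}
\end{equation}
and keep $\varphi$, $g$ and the first derivatives of $g$. Then $T_{\mu\nu}$, the constraint equations and the datum $u$ are unchanged.
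\end{lemma}

\begin{proof}
The vector $\dot\varphi_\perp$ is replaced by one of the same length that is still orthogonal to the tangential derivatives. So all products $\partial_\mu\varphi\cdot\partial_\nu\varphi$ are unchanged.
\end{proof}

We call (\ref{kick}) the \emph{rotation by $y$}. It is a smooth pointwise function of $g$, $d\varphi$ and $y$, so it loses no derivatives.

\subsection{Following a Given Spacetime by Exact Solutions}

The spacetime in the next statement is not required to solve the field equations.

\begin{proposition}\label{follow}
Let $\bar g=-dt^2+h_t$ have positive definite Ricci tensor on an open set $\Omega\subset\mathbb R\times\Sigma$. Let $\tau\ge0$ be a compactly supported function on $\Sigma$. Suppose that the graphs $\Sigma_s=\{t=s\tau(x)\}$, $0\le s\le1$, lie in $\Omega$, are space-like, and have data $\bar u_s\in\D'$. Then $F(\bar u_0)=F(\bar u_1)$ for every continuous conserved $F$.
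\end{proposition}

\begin{proof}
We alternate exact evolution with small rotations, in the manner of Trotter's product formula \cite{Trotter}. Take $\bar\varphi$ and $f$ from Lemma \ref{real}.

\emph{Step 1: the equations.} Put $H^\lambda=g^{\alpha\beta}(\Gamma^\lambda_{\alpha\beta}-\bar\Gamma^\lambda_{\alpha\beta})$, and replace $R_{\mu\nu}$ in (\ref{E}) by $R_{\mu\nu}-\nabla_{(\mu}H_{\nu)}$. Together with (\ref{KG}) this is a system of quasilinear wave equations. If $H=0$ and the constraints hold on the initial hypersurface, then $H=0$ in its domain of dependence, and the solution satisfies (\ref{E}) and (\ref{KG}) \cite{CB}. The pair $(\bar g,\bar\varphi)$ satisfies this system up to the defect $f$.

Identify tensors along the $t$-lines. Let $D_0=\partial_t$, and let $D_i$ be a fixed connection on $\Sigma$ that preserves a fixed fibre metric. Put
\[
w=(g-\bar g,\ \varphi-\bar\varphi),\qquad w_\alpha=D_\alpha w,\qquad W=(w,w_0,w_i).
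\]
Subtracting the equations of $(\bar g,\bar\varphi)$ from those of $(g,\varphi)$ gives
\begin{gather*}
\partial_tw=w_0,\qquad g^{ij}(\partial_tw_j-D_jw_0)=0,\\
-g^{00}\partial_tw_0-2g^{0i}D_iw_0-g^{ij}D_iw_j=\mathcal N(t,x,W)+(0,f),
\end{gather*}
where $\mathcal N$ is smooth and $\mathcal N(t,x,0)=0$. We abbreviate this system as
\[
\A^\alpha D_\alpha W=\mathcal B(t,x,W)+\mathcal G(t,x).
\]
The matrices $\A^\alpha$ are symmetric and depend on $W$ only through $g$. We have $\mathcal B(t,x,0)=0$, and $\mathcal G$ is the term containing $f$.

Let $\xi=dt-s\,d\tau$ be the conormal of $\Sigma_s$, and write $|\xi|_g^2=-g^{\alpha\beta}\xi_\alpha\xi_\beta$. The restriction $Z(s,x)=W(s\tau(x),x)$ satisfies
\begin{equation}
\A_s\,\partial_sZ+\tau\A^iD_iZ=\tau(\mathcal B+\mathcal G),\qquad \A_s=\A^\alpha\xi_\alpha .\label{Z}
\end{equation}
At $g=\bar g$ the quadratic form of $\A_s$ is
\[
|w|^2+|w_0|^2+2s\,h_t^{ij}\partial_i\tau\;w_0\cdot w_j+h_t^{ij}w_i\cdot w_j .
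\]
It is positive definite because $\Sigma_s$ is space-like. Hence (\ref{Z}) is symmetric hyperbolic for small $Z$, also where $\tau$ vanishes.

Let $\bar\A_s$ be the value of $\A_s$ at $Z=0$, and define $z(s,x)$ by $\bar\A_sz=\tau\mathcal G$. Substitution shows that the only nonzero component of $z$ is the one in $d\varphi$, and that it equals
\begin{equation}
\tau\,\xi\otimes f/|\xi|^2_{\bar g}.\label{z}
\end{equation}

\emph{Step 2: the construction.} Let $\delta=1/N$ and $s_j=j\delta$. Start with $W=0$ on $\Sigma_0$, where $H=0$ and the constraints hold by Lemma \ref{real}. Solve the wave equations from $\Sigma_{s_j}$ to $\Sigma_{s_{j+1}}$. There apply the rotation by
\[
y=-\delta\,\tau f/|\xi|_{\bar g},
\]
and continue from the new Cauchy data.

By Lemma \ref{rot}, the condition $H=0$ and the constraints survive each rotation. So each piece is an exact solution of (\ref{E}) and (\ref{KG}), and the datum $u$ does not jump between pieces. Where $\tau=0$ the hypersurface does not move and $y=0$. Thus $Z$ is supported in $\supp\tau$.

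A rotation adds $\xi\otimes(\Pi y+O(|y|^2))/|\xi|_g$ to $d\varphi$. At $Z=0$ we have $\Pi f=f$ by Lemma \ref{real}. Comparing with (\ref{z}), we see that the rotation has the form
\begin{equation}
Z\longmapsto Z-\delta z+\delta\,\mathcal E(s,x,Z,\delta),\label{jump}
\end{equation}
where $\mathcal E$ is smooth, $\mathcal E(s,x,0,0)=0$, and $\mathcal E=0$ where $\tau=0$.

\emph{Step 3: the estimate.} Fix $m\ge3$, and let $\|\cdot\|$ be the $H^m(\Sigma)$ norm. Suppose for the moment that $\|Z\|\le\epsilon_0$. We take $\epsilon_0$ so small that, over $\supp\tau$, the matrix $\A_s$ stays positive, $\Sigma_s$ stays space-like, $d\varphi$ stays injective, and the data stay in $\D'$. Constants $C$ may depend on $m,\bar g,\bar\varphi,\tau$, but not on $N$.

On $[s_j,s_{j+1})$ put $Y=Z-(s-s_j)z$. By (\ref{Z}),
\[
\A_s\partial_sY+\tau\A^iD_iY=\tau\mathcal B+(\bar\A_s-\A_s)z-(s-s_j)(\A_s\partial_sz+\tau\A^iD_iz).
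\]
The first two terms on the right vanish at $Z=0$, and $\|Z\|\le\|Y\|+C\delta$. By Moser's inequalities, the right-hand side therefore has norm at most $C(\|Y\|+\delta)$. The energy
\[
\mathsf e^2=\sum_{i\le m}\int_\Sigma\langle\A_sD^iY,D^iY\rangle
\]
is equivalent to $\|Y\|^2$. By (\ref{Z}) and the Sobolev inequality, $\partial_sZ$ and $DZ$ are uniformly bounded. The standard energy inequality for symmetric hyperbolic systems \cite{Taylor} then gives
\[
d\mathsf e/ds\le C(\mathsf e+\delta).
\]
At $s_{j+1}$ the term $-\delta z$ in (\ref{jump}) cancels the drift $\delta z$, so $Y$ jumps only by $\delta\mathcal E$. This jump has norm at most $C\delta(\|Y\|+\delta)$. The matrix $\A_s$ does not jump, because $g$ does not. Let $\mathsf e_j$ be the energy at the start of the $j$-th interval. We obtain
\[
\mathsf e_{j+1}\le(1+C\delta)\,\mathsf e_j+C\delta^2,\qquad \mathsf e_0=0 .
\]
Hence, for all $s\in[0,1]$,
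\begin{equation}
\|Z(s)\|\le C\delta .\label{est}
\end{equation}

\emph{Step 4: the limit.} The local existence theorem \cite{Taylor} gives a smooth solution near $\Sigma_{s_j}$. Over $\supp\tau$ its time of existence is bounded below in terms of $\epsilon_0$, uniformly in $j$ and $N$. For large $N$ this solution therefore reaches $\Sigma_{s_{j+1}}$, and the rotations are defined. Also $C\delta<\epsilon_0/2$ for large $N$, so a continuity argument justifies the assumption of Step 3.

Let $u^{(N)}$ be the final datum. Conservation on each of the $N$ pieces gives $F(u^{(N)})=F(\bar u_0)$. By (\ref{E}), the datum is a smooth pointwise function of $Z$ that equals $\bar u_s$ at $Z=0$. The construction does not depend on $m$, so (\ref{est}) shows that $u^{(N)}\to\bar u_1$ in $C^\infty$. Moreover $u^{(N)}=\bar u_1$ outside $\supp\tau$. Continuity of $F$ completes the proof.
\end{proof}

\section{No-Go Theorems for Conservation of Energy-Momentum}

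\subsection{A Preliminary from Geometry}

Data with $\rho>|J|$ are known to extend to spacetimes that obey the dominant energy condition (see \cite{Gl}). We need extensions of neighboring data that have a common future.

\begin{lemma}\label{lens}
Let $u\in\D$, and let $S\subset\Sigma$ be compact. There is a datum $u^*$ with the following property. Every datum $u'$ that equals $u$ outside $S$ and is sufficiently $C^\infty$-close to $u$ is the initial datum $\bar u_0$ of a spacetime as in Proposition \ref{follow}, with $\bar u_1=u^*$.
\end{lemma}

\begin{proof}
For a metric $-dt^2+h_t$ the tangential Ricci tensor is
$\mathrm{Ric}(h_t)+\frac12\partial_t^2h_t+(\tr K)K-2K^2$, where $K=\frac12\partial_th_t$. Hence
\begin{equation}
g_u=-dt^2+h+2tK+t^2\big(B-\mathrm{Ric}(h)-(\tr K)K+2K^2\big)
\end{equation}
induces $u$ at $t=0$. By (\ref{ric}), it is Lorentzian with positive definite Ricci tensor on a neighborhood $\Omega$ of $\{0\}\times\Sigma$.

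Choose a compactly supported $\chi:\Sigma\to[0,1]$ with $\chi=1$ near $S$, and put $\tau=\epsilon\chi$. For small $\epsilon$ we have $[-\epsilon,\epsilon]\times\supp\chi\subset\Omega$, and all graphs $t=s\tau$ are space-like. Let $u^*$ be the datum that $g_u$ induces on $t=\tau$.

Choose $\zeta(t)$ with compact support in $(-\epsilon,\epsilon)$ and equal to $1$ near $0$. Put
\[
\bar g=g_u+\zeta(t)(g_{u'}-g_u).
\]
This metric equals $g_{u'}$ near $t=0$ and equals $g_u$ near the graph $t=\tau$. It differs from $g_u$ only on the compact set $\supp\zeta\times S$, and it tends to $g_u$ as $u'\to u$. So for $u'$ near $u$ its Ricci tensor is positive definite and the graphs are space-like.
\end{proof}

\begin{theorem}[No-Go Theorem]\label{main}
Let $F$ be continuous and conserved. Then $F$ is constant along every continuous path in $\D'$ that is constant outside a compact set.
\end{theorem}

\begin{proof}
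Let $u_s$ be such a path. Apply Lemma \ref{lens} to $u=u_{s_0}$. Proposition \ref{follow} gives $F(u_s)=F(u^*)$ for all $s$ near $s_0$. So $F(u_s)$ is locally constant in $s$, and hence constant.
\end{proof}

\subsection{Closed Universes}

Let $\Sigma$ be compact. The scaling $g\mapsto\lambda^2g$ acts on data by $\lambda\cdot u=(\lambda^2h,\lambda K,B)$, and it preserves $\D$. We say that $F$ has \emph{dimension} $d$ if $F(\lambda\cdot u)=\lambda^dF(u)$. Energy and momentum have dimension $1$.

\begin{theorem}[No-Go Theorem for Closed Universes]\label{closed}
A function on $\D$ is continuous and conserved if and only if it is constant on each path component of $\D$. Such a function takes at most countably many values. It takes a single value on all data with $\tr K\ge0$. If it has a dimension $d\ne0$, it vanishes identically.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{main}. The set $\D$ is open in a separable Fr\'echet space, so its path components are open and countable in number. A family of hypersurfaces as in the definition of conservation stays in one component. This proves sufficiency and the second claim.

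Replacing $K$ by $K+ch$ leaves $J$ unchanged and adds $2c\tr K+3c^2$ to $\rho$. If $\tr K\ge0$, then by (\ref{ric}) the datum stays in $\D$ for all $c\ge0$. Given two such data, let $(h_s,K_s,B_s)$ be the straight segment between them. Since $B_s$ is positive definite, $(h_s,K_s+ch_s,B_s)$ lies in $\D$ for all $s$ once $c$ is large. So the two data lie in one component.

Finally, $\lambda\mapsto\lambda\cdot u$ is a path in $\D$. Therefore $F(u)=\lambda^dF(u)$ for all $\lambda>0$.
\end{proof}

The components cannot be ignored. Gl\"ockle \cite{Gl} proved that on the torus the data $(h,ch)$ and $(h,-ch)$, with $c$ large, cannot be joined by a path along which $\rho>|J|$. So a discrete label that distinguishes expansion from contraction is conserved there.

A vacuum datum $(h,K,0)$ with $\tr K\ge0$ is the limit, as $c\downarrow0$, of the dust data (\ref{dust}) with second fundamental form $K+ch$. If $F$ extends continuously to such vacuum data, it takes the same single value on them too.

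If conservation is demanded for all matter, continuity can be dropped. We can then also allow time derivatives of every order.

\begin{proposition}\label{germ}
Let $\Sigma$ be compact. Let $F$ be any function of the germ at $t=0$ of a metric $-dt^2+h_t$ with positive definite Ricci tensor. Suppose that $F$ takes equal values on all the slices $t=\mathrm{const}$ of every such metric on an interval times $\Sigma$. Then $F$ depends only on the path component in $\D$ of the induced datum.
\end{proposition}

\begin{proof}
If $g$ induces $u$, then $g-g_u=O(t^3)$. Let $\zeta$ be supported in $(-1,1)$ and equal to $1$ near $0$. The metric $g_u+\zeta(t/\epsilon)(g-g_u)$ differs from $g_u$ by $O(\epsilon)$ in $C^2$. For small $\epsilon$ it therefore has positive definite Ricci tensor on $|t|<3\epsilon$. It equals $g$ near $t=0$ and equals $g_u$ near $t=2\epsilon$. Hence $F$ takes the same value on the germs of $g$ and $g_u$. The metrics of Lemma \ref{lens}, with $S=\Sigma$ and $\chi=1$, show that this value is locally constant in $u$.
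\end{proof}

\subsection{Isolated Systems}

Now let $\Sigma$ be orientable, and let it be the union of a compact core and one end $\{r>r_0\}\subset\mathbb R^3$. Fix $q\in(\frac12,1)$, and put $\sigma=2q-1$. Then $0<\sigma<q$. A datum is \emph{asymptotically flat} if, in the Cartesian coordinates of the end,
\begin{equation}
h_{ij}-\delta_{ij}=O(r^{-q}),\qquad K_{ij}=O(r^{-1-q}),\qquad \Rc_u=O(r^{-3-\sigma}),\label{af}
\end{equation}
and each derivative improves the decay by one power of $r$. A family of data is \emph{bounded} if it satisfies these estimates with common constants.

Let $\D'$ be the set of asymptotically flat data in $\D$. In this subsection a sequence converges if it is bounded and converges in $C^\infty$ on compact sets. Continuity of $F$ refers to this convergence, and it implies continuity in the earlier sense. A path is a bounded family that is continuous on compact sets.

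Instead of $h$ and $K$ we may use the equivalent variables
\[
e_{ij}=\tfrac12\big(h_{ij}-\delta_{ij}-\delta_{ij}(h_{ll}-3)\big),\qquad p_{ij}=K_{ij}-\delta_{ij}K_{ll}.
\]
Since $2+2q=3+\sigma$, the first two conditions in (\ref{af}) give
\begin{equation}
\rho=\partial_i\partial_je_{ij}+O(r^{-3-\sigma}),\qquad J_i=\partial_jp_{ij}+O(r^{-3-\sigma}).\label{lin}
\end{equation}
With $\nu=x/r$, the ADM vector is
\begin{equation}
P^0=\lim_{r\to\infty}\oint\partial_je_{ij}\,\nu_i,\qquad P^i=\lim_{r\to\infty}\oint p_{ij}\,\nu_j ,
\end{equation}
where the sign of $P^i$ is a matter of convention. By (\ref{lin}) and dominated convergence, $P$ is continuous.

We use the positive energy theorem in the following form: for such data, $\rho>|J|$ implies $P^0>|\vec P|$. This follows from Witten's identity \cite{Witten}, which holds at these decay rates \cite{BC}.

\begin{theorem}[Uniqueness of the ADM Vector]\label{isolated}
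A continuous function $F$ on $\D'$ is conserved if and only if, on each path component $\mathcal C$ of $\D'$, it has the form
\[
F(u)=F_{\mathcal C}(P(u)).
\]
On each component, $P$ takes every future timelike value.
\end{theorem}

To apply Theorem \ref{main} we must make a path of data constant near infinity without leaving $\D$. The first lemma adds distant dust. It is an explicit variant of the conformal deformations used in proofs of the positive energy theorem.

\begin{lemma}\label{add}
Fix a bounded family of asymptotically flat data, not necessarily in $\D$. Fix also $v_0<1$ and $Q_{\max}>0$. For all sufficiently large $L$, every $u$ in the family and every $Q$ with $|\vec Q|\le v_0Q^0$ and $0\le Q^0\le Q_{\max}$, there is an asymptotically flat datum $u^{Q,L}$ with the following properties.

(a) It depends continuously on $(u,Q)$, and its value at a point depends on $u$ only at that point. Moreover $u^{0,L}=u$ and $P(u^{Q,L})=P(u)+Q$.

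(b) There are functions $\omega>0$ and $\varrho\ge0$ and a constant $c=c(v_0)>0$ such that
\[
\Rc_{u^{Q,L}}(\omega^2a,X)\ge\Rc_u(a,X)+c\varrho\,(a^2+|X|^2).
\]
For $r\ge2L$ we have $\varrho=c_0Q^0L^\sigma r^{-3-\sigma}/4\pi$, where $c_0>0$ depends only on $\sigma$.

(c) If $L\to\infty$ with $Q^0L^\sigma$ bounded, then the data $u^{Q,L}$ form a bounded family. For $r\le L$ they differ from $u$ by a constant scaling that tends to $1$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Put
\[
\psi(r)=c_0\int_0^{r/L}\eta(y)\,y^{-1-\sigma}dy,\qquad \varrho=\frac{Q^0\psi'}{4\pi r^2},\qquad \ell=\frac{Q^0\psi}{r^3},
\]
with $c_0$ chosen so that $\psi(\infty)=1$. Since $\eta$ is monotone,
\[
\psi\le c_0\,\eta(r/L)/\sigma=\sigma^{-1}(r/L)^\sigma r\psi'.
\]
Because $\sigma<q$, it follows that
\begin{equation}
r^{-q}(\varrho+\ell)\le CL^{-q}\varrho .\label{absorb}
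\end{equation}

Let $v=\vec Q/Q^0$, with $v=0$ if $Q=0$. Define
\begin{gather*}
\omega=1+\frac{Q^0}{16\pi}\int_r^\infty\frac{\psi(y)}{y^2}\,dy,\qquad
b_{ij}=\varrho\big(v_iv_j+\tfrac12(1-|v|^2)\delta_{ij}\big),\\
\Theta_{ij}=\frac{\psi}{4\pi r^2}\big(Q_i\nu_j+Q_j\nu_i-\delta_{ij}\,\vec Q\cdot\nu\big),\qquad
\kappa_{ij}=\Theta_{ij}-\tfrac12\delta_{ij}\Theta_{ll}.
\end{gather*}
For $r\le L$ the function $\omega$ is constant and the tensors vanish, so all of them extend over the core. Direct differentiation gives, with the flat Laplacian $\Delta$,
\[
-4\Delta\omega=\varrho,\qquad \partial_j\Theta_{ij}=\varrho\,v_i,\qquad \Theta_{ij}\nu_j=\frac{\psi\,Q_i}{4\pi r^2},\qquad \kappa_{ij}-\delta_{ij}\kappa_{ll}=\Theta_{ij}.
\]
We set
\[
u^{Q,L}=\big(\omega^4h,\ \omega^2(K+\kappa),\ B+b\big).
\]
To order $1/r$ this adds $-4(\omega-1)\delta_{ij}$ to $e_{ij}$. To order $1/r^2$ it adds $\Theta_{ij}$ to $p_{ij}$. This gives (a).

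By the conformal transformation laws, the new densities are $\omega^{-4}(\rho+\rho_1)$ and $\omega^{-2}(J+J_1)$, where
\begin{align*}
\rho_1&=\rho(h,K+\kappa)-\rho(h,K)-4\omega^{-1}\Delta_h\omega,\\
J_1&=\operatorname{div}_h\kappa-d\tr_h\kappa+4\omega^{-1}(K+\kappa)(\nabla\omega,\cdot).
\end{align*}
Both vanish for $r\le L$. For $r\ge L$ we have
\[
|\omega-1|\le C/r,\qquad |\kappa|+|\partial\omega|\le Cr\ell\le C/r^{2},\qquad |\partial\kappa|+|\partial^2\omega|\le C(\varrho+\ell).
\]
Hence $(\rho_1,J_1)=\varrho\,(1,v)+O(r^{-q}(\varrho+\ell))$. By (\ref{absorb}), the error is $O(L^{-q}\varrho)$. Now (\ref{ric}) gives
\[
\Rc_{u^{Q,L}}(\omega^2a,X)-\Rc_u(a,X)=(2\rho_1-\tr_hb)\,a^2+2aJ_1(X)+b(X,X).
\]
The right-hand side is $\varrho$ times the sum of two forms: the positive definite form of dust with unit density and velocity $v$, as in (\ref{dust}), and an error $O(L^{-q})$. This proves (b).

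Uniformly in $L$, the $j$-th derivative of $\psi$ is $O(r^{-j})$. So the terms $\varrho$ and $b$ are $O(Q^0L^\sigma r^{-3-\sigma})$, and the errors above are $O(Q^0r^{-3-q})$, with the corresponding bounds on derivatives. This proves (\ref{af}) for the new datum, and (c).
\end{proof}

The second lemma replaces one end by another. It is a linear version of the gluing of Corvino and Schoen and of Chru\'sciel and Delay \cite{glue}. Solution operators of the kind used below were applied to gluing by Mao, Oh and Tao \cite{MOT}.

\begin{lemma}\label{cut}
Let $u_s$ be a path of asymptotically flat data along which $P$ is constant. For large $L$ there is a path $u_{s,L}$ that equals $u_s$ for $r\le2L$ and on the core, and equals $u_0$ for $r\ge3L$. The family $\{u_{s,L}\}$ is bounded uniformly in $s$ and $L$.
\end{lemma}

\begin{proof}
We first solve two equations on the annulus $2<r<3$, with sources supported in a fixed compact part of it. Bogovskii's operator \cite{Bog} writes a function of zero integral as the divergence of a vector field compactly supported in the annulus. It is linear and continuous in $C^\infty$.

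Suppose that $\int\alpha=\int x_l\,\alpha=0$. Write $\alpha=\partial_iU_i$. Then $\int U_i=0$, so $U_i=\partial_jU_{ij}$. The symmetric part $e'_{ij}$ of $U_{ij}$ solves $\partial_i\partial_je'_{ij}=\alpha$.

Suppose next that $\int\beta_i=\int(x_l\beta_i-x_i\beta_l)=0$. Write $\beta_i=\partial_jM_{ij}$. Then $M_{ij}-M_{ji}$ has zero integral, so it equals $\partial_lS_{lij}$ with $S_{lij}=-S_{lji}$. Belinfante's symmetrization
\[
p'_{ij}=M_{ij}+\tfrac12\partial_l(S_{ijl}+S_{jil}-S_{lij})
\]
is symmetric and solves $\partial_jp'_{ij}=\beta_i$.

Now let $(e,p)$ be the difference between the variables of $u_s$ and those of $u_0$. Extend it to $\mathbb R^3$ by a fixed inner cutoff. The functions $\partial_i\partial_je_{ij}$ and $\partial_jp_{ij}$ are $O(r^{-3-\sigma})$. Their integrals over $\mathbb R^3$ vanish, because $P(u_s)=P(u_0)$.

Let $\chi$ be a fixed smooth function of $r/L$ that equals $1$ for $r\le2.4L$ and $0$ for $r\ge2.6L$. Put
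\[
\alpha=\partial_i\partial_j(\chi e_{ij})-\chi\,\partial_i\partial_je_{ij},\qquad
\beta_i=\partial_j(\chi p_{ij})-\chi\,\partial_jp_{ij}.
\]
These are supported where $\chi$ varies, and they are $O(L^{-2-q})$. Integration by parts gives
\[
\int\alpha=\int(1-\chi)\,\partial_i\partial_je_{ij}=O(L^{-\sigma}),\qquad
\int x_l\,\alpha=-\int\chi\,x_l\,\partial_i\partial_je_{ij}=O(L^{1-\sigma}).
\]
In the same way $\int\beta_i=O(L^{-\sigma})$ and $\int(x_l\beta_i-x_i\beta_l)=O(L^{1-\sigma})$.

We can therefore remove these ten moments by subtracting from $(\alpha,\beta)$ a combination, of size $O(L^{-3-\sigma})$, of ten fixed bump functions of $x/L$. Solve the two equations above with the corrected sources, after rescaling to $2L<r<3L$. This gives $e'=O(L^{-q})$ and $p'=O(L^{-1-q})$, with the corresponding bounds on derivatives. Both depend linearly and continuously on $(e,p)$.

Define $u_{s,L}$ on the annulus by adding $(\chi e-e',\ \chi p-p')$ to the variables of $u_0$ and taking $B=\chi B_s+(1-\chi)B_0$. The linear terms in (\ref{lin}) then equal the interpolation of those of $u_s$ and $u_0$, plus the bump functions. So $\rho$ and $J$ are $O(L^{-3-\sigma})$ on the annulus, and (\ref{af}) holds uniformly.
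\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{isolated}]
A compactly supported motion of a hypersurface changes neither $P$ nor the component. So the condition is sufficient. Now let $F$ be conserved.

\emph{Step 1: paths with constant $P$.} Let $u_s$ be such a path in $\D'$, and take $u_{s,L}$ from Lemma \ref{cut}. Its form $\Rc$ is positive definite outside the annulus $2L\le r\le3L$. On the annulus it is bounded below by $-Cr^{-3-\sigma}(a^2+|X|^2)$, with $C$ independent of $s$ and $L$.

Apply Lemma \ref{add} with $v_0=0$, $Q_{\max}=1$ and $Q=(ML^{-\sigma},0)$. Choose $M$ so that $cc_0M>4\pi C$, and then take $L$ large. By (b), the data $\tilde u_{s,L}=(u_{s,L})^{Q,L}$ lie in $\D'$. By (a), they form a path that is constant for $r\ge3L$. Theorem \ref{main} gives
\[
F(\tilde u_{0,L})=F(\tilde u_{1,L}).
\]
By (c), $\tilde u_{s,L}\to u_s$ as $L\to\infty$. Hence $F(u_0)=F(u_1)$.

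\emph{Step 2: arbitrary paths.} Let $u_s$ be a path in $\D'$ with $P(u_0)=P(u_1)=P_*$. We construct another path with the same endpoints along which $P$ is constant.

Fix a vector field that vanishes on the core and equals $x^i\partial_i$ for large $r$. Let $\Phi_\lambda$ be its flow at time $-\log\lambda$. Define
\[
\lambda\cdot u=\Phi_\lambda^*(\lambda^2h,\lambda K,B),\qquad 0<\lambda\le1 .
\]
This scaling preserves $\D'$, and $P(\lambda\cdot u)=\lambda P(u)$.

The vector $P_*$ is future timelike and $P(u_s)$ is bounded. So there is $\lambda_0\in(0,1)$ such that $P_*-\lambda_0P(u_s)$ is future timelike for all $s$. Let $\hat u_s$ be the concatenation of three paths:
\begin{itemize}
\item $\lambda\cdot u_0$, with $\lambda$ going from $1$ down to $\lambda_0$;
\item $\lambda_0\cdot u_s$, with $s$ going from $0$ to $1$;
\item $\lambda\cdot u_1$, with $\lambda$ going from $\lambda_0$ up to $1$.
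\end{itemize}
The deficit $Q_s=P_*-P(\hat u_s)$ is either $(1-\lambda)P_*$ or $P_*-\lambda_0P(u_s)$. It is therefore bounded, lies in a cone $|\vec Q|\le v_0Q^0$ with $v_0<1$, and vanishes at both ends. By Lemma \ref{add}, for one large $L$ the data $(\hat u_s)^{Q_s,L}$ form a path in $\D'$ from $u_0$ to $u_1$ with $P=P_*$ throughout. Step 1 gives $F(u_0)=F(u_1)$.

Finally, let $u\in\D'$ and let $P_*$ be any future timelike vector. For small $\lambda$ the vector $Q=P_*-\lambda P(u)$ is future timelike. For large $L$, the path $(\lambda\cdot u)^{sQ,L}$, $0\le s\le1$, lies in the component of $u$ and ends at a datum with ADM vector $P_*$.
\end{proof}

\subsection{Conclusion}

The failure of energy conservation in a closed universe cannot be repaired by a better rule for transporting vectors, or by a nonlocal gravitational term. Among continuous functions of the geometry and of $T_{\mu\nu}$, only discrete labels are conserved on $\D$, however weak the curvature. This proves the conclusion of \cite{Wu} for closed universes, and extends it to every such definition of the total.

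For isolated systems that conclusion has to be modified. A conserved total exists, and it is unique in the sense of Theorem \ref{isolated}. For example, a continuous conserved energy that agrees with $P^0$ on one datum for each value of $P$ in a component agrees with $P^0$ on the whole component. Angular momentum does not appear because the conditions (\ref{af}) are too weak to define it continuously.

The theorems also hold in any theory that contains our scalar fields together with other fields that can consistently be set to zero. We have not tried to minimize the number 21.

Two limits of the results should be stated. First, $F$ sees matter only through $T_{\mu\nu}$. Electric charge depends on further variables, and it is conserved. Second, we say nothing about quantities that are conserved only in vacuum, or only for a more restricted kind of matter, such as the particle number of a fluid with a given equation of state. For those theories the local results \cite{AT,Torre,BBH} are not superseded.

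\end{document}
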